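\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\A{{\mathbb A}}\def\F{{\mathbb F}}
\def\cB{{\mathcal B}}\def\FF{{\mathcal F}}\def\cO{{\mathcal O}}
\def\ff{{\mathfrak f}}\def\eps{\varepsilon}\def\one{{\mathbf 1}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}
\def\Aut{{\rm Aut}}\def\Stab{{\rm Stab}}\def\diag{{\rm diag}}
\def\gen{{\rm gen}}\def\nm{{\rm nm}}\def\rad{{\rm rad}}
\def\wt{\widetilde}\def\wh{\widehat}

\begin{document}

\title{A short proof of the secondary term in the count of quartic fields}
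\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shankar and Tsimerman that the smoothed number of $S_4$-quartic fields, subject to finitely many local conditions, has main terms of sizes $X$ and $X^{5/6}$. The argument lowers the exponent of the error term from $13/16$ to $4/5$, and corrects the archimedean factor of the secondary constant.
\end{abstract}

\section{Introduction}

Bhargava \cite{dodqf} proved that the number of $S_4$-quartic fields of discriminant at most $X$ grows linearly in $X$. Shankar and Tsimerman found the next term of the smoothed count, first for families whose local conditions force the Galois group to be $S_4$ \cite{ST1}, and then for arbitrary local conditions \cite{ST2}. Their second article rests on the counting method and the sieve of the first. Our purpose is to prove the general result by a short argument that replaces both.

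We first fix notation. For each place $v$ of $\Q$, let $\Sigma_v$ be a set of isomorphism classes of \'etale quartic $\Q_v$-algebras, containing all of them for $v$ outside a finite set $S$. Let $F(\Sigma)$ be the set of $S_4$-quartic fields, up to isomorphism, whose completions lie in the sets $\Sigma_v$. For a smooth compactly supported function $\psi$ on $\R_{\geq0}$, with Mellin transform $\wt\psi$, put
\[
N_\Sigma(\psi,X):=\sum_{K\in F(\Sigma)}\psi\bigl(|\Delta(K)|/X\bigr).
\]
We identify a ternary quadratic form with its symmetric matrix $A$, so that its value at a row vector $r$ is $rAr^t$. Its Hasse invariant $\epsilon_v(A)$ is normalized to be $1$ if $A$ is isotropic over $\Q_v$, and $-1$ otherwise. For an \'etale quartic $\Q_p$-algebra $K$, the resolvent map of $\cO_K$ is a pair $(A,B)$ of ternary forms over $\Z_p$ \cite{BHCL3}. For $j\in\{0,1\}$ we set
\[
M_j(K):=\int_{\Z_p^2\setminus p\Z_p^2}\epsilon_p(y_1A+y_2B)^j\,|4\det(y_1A+y_2B)|_p^{-2/3}\,dy.
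\]
At the real place we put $\beta:=\Gamma(1/3)^2/\Gamma(2/3)$, and define
\[
(M_0(K),M_1(K)):=(3\beta,3\beta),\quad(\sqrt3\beta,\sqrt3\beta),\quad(3\beta,\beta)
\qquad\text{for}\quad K=\R^4,\quad\R^2\times\C,\quad\C^2.
\]

\begin{Theorem}\label{main}
For all $\Sigma$ and $\psi$ as above, and all $\eps>0$, we have
\[
N_\Sigma(\psi,X)=C_1(\Sigma)\wt\psi(1)X+C_{5/6}(\Sigma)\wt\psi(5/6)X^{5/6}+O(X^{4/5+\eps}),
\]
where
\begin{align*}
C_1(\Sigma)&=\frac12\Bigl(\sum_{K\in\Sigma_\infty}\frac1{\#\Aut(K)}\Bigr)\prod_p\Bigl(1-\frac1p\Bigr)\sum_{K\in\Sigma_p}\frac{|\Delta(K)|_p}{\#\Aut(K)},\\
C_{5/6}(\Sigma)&=\frac16\sum_{j=0}^1\zeta\Bigl(\frac{1+j}3\Bigr)\Bigl(\sum_{K\in\Sigma_\infty}\frac{M_j(K)}{\#\Aut(K)}\Bigr)\prod_p\Bigl(1-\frac1{p^{(1+j)/3}}\Bigr)\sum_{K\in\Sigma_p}\frac{|\Delta(K)|_p\,M_j(K)}{\#\Aut(K)}.
\end{align*}
\end{Theorem}

This is \cite[Theorem 1]{ST2}, with $4/5$ in place of $13/16$ and with the following correction.

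\begin{Remark}
The secondary constant printed in \cite{ST1,ST2} has the same Euler products as ours, written with $\det$ instead of $4\det$. For $\R^{4-2i}\times\C^i$, its archimedean factors are $\frac\pi8\mathcal M=2^{-5/3}\beta$ times $(1,1)$, $(\sqrt3,\sqrt3)$, $(1,\frac13)$, for $i=0,1,2$ respectively. If the determinant there is read as $\det(2A)$, then the two formulas agree for $i=0$ and $i=2$. If it is read as $\det A$, the printed constant must be multiplied by $4$. On either reading, the factor $\sqrt3$ for $i=1$ must be replaced by $1/\sqrt3$; see the proof of \eqref{real}. We therefore prove the theorem with the corrected constant, and not with the printed one. As a check, our summand $j=0$, written for cubic algebras and their binary cubic forms, is exactly the known secondary constant for cubic fields of either sign (compare \cite[Theorem 1.1]{BTT}).
\end{Remark}

\subsection*{Outline of the proof}

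Quartic rings correspond to orbits of pairs $(A,B)$ of integral ternary quadratic forms. Call a pair {\it generic} if its ring is an order in an $S_4$- or $A_4$-field. We must find the polar part at $5/6$ of the zeta function of the generic orbits, and then sieve to maximal rings. There is one new idea in each step.

For the first step we use Bhargava's averaging method \cite{dodqf}: a test function $\cB$ is summed over lattice points, and the sum is integrated over a fundamental domain. With a general $\cB$, the cusps of $\SL_3$ and the reducible points give terms of sizes $X^{21/24}$ and $X^{5/6}$. Much of \cite{ST1,ST2} is spent in extracting these terms and showing that they cancel. However, the residue does not depend on $\cB$, and $\cB$ need not be positive. We take it to be an average of rotations of
\[
\det(\partial/\partial A)\,\cB_0 .
\]
Then none of these terms appears. By Poisson summation, the entire integral is negligible apart from the tip of the cusp of $\SL_2$, where Siegel's mass formula evaluates it. This is done in \S4. The device is modelled on the use of the operator $\Delta(\partial)$ by Sato and Shintani \cite{SS}. Their operator destroys the pole at $5/6$, while ours preserves it.

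For the second step, we observe that a Shintani zeta function is bounded near $\Re(s)=1$ by a product of weighted local $L^1$-norms. Parseval's identity and the Phragm\'en--Lindel\"of principle then suffice for the sieve, and Hough's evaluation \cite{Hough} of the Fourier transform of the maximality condition is not needed. This is done in \S5.

Several ideas are taken from Shankar and Tsimerman. From \cite{ST1} come the separation of index $p$ from the rest of the nonmaximality condition, and the identification of the secondary term with a zeta value of ternary forms. As in \cite{ST2}, we count non-generic rings through their \'etale algebras (\S3), discard rational zeros of large height because they force a large index, and remove spurious terms by varying a cutoff. The only statement that we quote from either article is a formulation of Nakagawa's local bound on the number of orders. The other inputs are stated where they are used.

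\section{Background and preliminary estimates}

Both sides of Theorem \ref{main} are additive in $\Sigma_\infty$. We may thus assume that $\Sigma_\infty$ consists of one algebra $K_\infty=\R^{4-2i}\times\C^i$, and also that $2,3,\infty\in S$. We write $\sigma=\Re(s)$. Implied constants may depend on $\Sigma$ and on $\eps$, whose value may change from line to line.

\subsection{Quartic rings and pairs of ternary quadratic forms}

Let $V$ be the space of pairs $x=(A,B)$ of ternary quadratic forms, with coefficients $a_{kl}$ and $b_{kl}$ for $k\leq l$. The group $\GL_2\times\GL_3$ acts by $(g_2,g_3)x=(g_3Ag_3^t,g_3Bg_3^t)g_2^t$. Let $G$ be the subgroup on which $\det g_2\det g_3=1$. Put $f_x(y):=4\det(y_1A+y_2B)$, and let $\Delta(x)$ be the discriminant of this binary cubic form. Then $\Delta(gx)=(\det g_3)^2\Delta(x)$ for $g\in G$. We use the following facts from \cite{WY,BHCL3,Wood}.

Over a field $k$ of characteristic $0$, a pair with $\Delta(x)\neq0$ cuts out four points of the plane, no three collinear. They form the spectrum of an \'etale quartic algebra $K_x$, whose cubic resolvent algebra $R(K_x)$ is defined by $f_x$. The $G(k)$-orbits of such pairs correspond bijectively to \'etale quartic algebras, and the stabilizer of $x$ is $\Aut(K_x)$. We write $V_K$ for the orbit attached to $K$.

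Over $\Z$ or $\Z_p$, the orbits with $\Delta\neq0$ correspond to quartic orders $Q$ equipped with a cubic resolvent ring, and $g_3$ acts by changing the basis of $Q$ modulo scalars. The {\it index} of $x$ is that of $Q$ in the maximal order. An order of cubefree index has exactly one resolvent, and we let $x_K$ be a pair attached to $\cO_K$. Maximality at $p$ depends only on $x$ modulo $p^2$. We write $\one_p$ and $\nm_p$ for the characteristic functions of $V(\Z_p)$ and of its set of nonmaximal elements.

At each place, $V$ carries the standard measure in the coordinates $a_{kl},b_{kl}$. The groups $\SL_2$, $\SL_3$ and $G$ carry the measures given by generators of their invariant top-degree forms over $\Z$. Thus $G(\Z_p)$ has volume $\gamma_p:=(1-p^{-1})(1-p^{-2})^2(1-p^{-3})$. Each orbit map pulls $dx/|\Delta(x)|$ back to the measure on $G$. Indeed, the ratio is a constant, and at the pair attached to $\Z^4$ the orbit map is \'etale over $\Z$.

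\subsection{Shintani zeta functions}

Let $\phi=\prod_p\phi_p$, where each $\phi_p$ is a locally constant, compactly supported, $G(\Z_p)$-invariant function on $V(\Q_p)$, and $\phi_p=\one_p$ for almost all $p$. Let $V^{(i)}$ be the real orbit attached to $\R^{4-2i}\times\C^i$, and define
\[
\xi_i(\phi;s):=\sum_{x\in G(\Z)\backslash(V(\Q)\cap V^{(i)})}\frac{\phi(x)}{\#\Stab_{G(\Z)}(x)\,|\Delta(x)|^s}.
\]
Fourier transforms are taken with respect to the pairing ${\rm tr}(AA')+{\rm tr}(BB')$, so that $\wh{\one_p}=\one_p$ for odd $p$. Put $P(s):=(s-1)^4(s-5/6)^2(s-3/4)^2$. The general theory gives the following.

\begin{theorem}[\cite{SS}; see also \cite{Kimura,Yukie}]\label{ss}
The series $\xi_i(\phi;s)$ converges absolutely for $\sigma>1$, and $P(s)\xi_i(\phi;s)$ extends to an entire function of finite order. We have $\xi_i(\phi;s)=\sum_{l=0}^2\Gamma_{il}(s)\xi_l(\wh\phi;1-s)$, where the functions $\Gamma_{il}$ are independent of $\phi$ and are polynomially bounded on the line $\sigma=-\eps$.
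\end{theorem}

Following Datskovsky and Wright \cite{DW}, we group the terms by rational orbit. Since $G$ has class number one, this gives
\begin{equation}\label{factor}
\xi_i(\phi;s)=\sum_{K}\frac{|\Delta(K)|^{-s}}{\#\Aut(K)}\prod_pz_p(\phi_p,K\otimes\Q_p;s).
\end{equation}
Here $K$ runs over the \'etale quartic $\Q$-algebras of signature $i$, and for a local algebra $K$,
\begin{equation}\label{local}
z_p(\phi_p,K;s):=\sum_{g\in G(\Z_p)\backslash G(\Q_p)}\phi_p(gx_K)|\det g_3|_p^{2s}
=\frac{\#\Aut(K)}{\gamma_p|\Delta(K)|_p^s}\int_{V_K}\phi_p(x)|\Delta(x)|_p^{s-1}dx.
\end{equation}
In particular $z_p(\one_p,K;s)=\sum_ec_K(p^e)p^{-2es}$, where $c_K(n)$ counts the orders of index $n$ in $K$, weighted by their numbers of resolvents. We call a global algebra {\it generic} if it is an $S_4$- or $A_4$-field, and write $\xi_i^\gen$ for the generic part of \eqref{factor}.

The letter $q$ always denotes a squarefree positive integer prime to $S$. We let $\phi^{(q)}$ have component $\nm_p$ at $p\mid q$, and $\one_p$ at the other primes outside $S$. At $p\in S$, its component is the characteristic function of the maximal $x\in V(\Z_p)$ with $K_x\in\Sigma_p$.

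\subsection{Uniformity estimates}

We say that $K$ is {\it overramified} at $p>3$ if inertia fixes none of the four points. Inertia is cyclic, and a look at the five cycle types shows that $\Delta(K)/\Delta(R(K))$ has valuation $2$ in this case and $0$ otherwise. For $K$ over $\Q$, let $\ff(K)$ be the product of the overramified primes $p>3$. Then
\begin{equation}\label{disc}
|\Delta(K)|\asymp|\Delta(R(K))|\,\ff(K)^2.
\end{equation}

\begin{proposition}\label{nak}
For $p>3$ we have $c_K(p^e)\ll p^{\lfloor e/2\rfloor+\eps e}$. If $K$ is not overramified at $p$, then $c_K(p^2)\ll p^\eps$.
\end{proposition}

\begin{proof}
The first bound, and the second when $p^2\nmid\Delta(K)$, come from Nakagawa's count of orders \cite{Nak} and Bhargava's count of resolvents \cite{BHCL3}. They are recorded in this form in \cite[Corollary 11.3]{ST1}. In the remaining case $\cO_K=\Z_p\times\cO$, where $\cO$ is totally ramified with maximal ideal $\mathfrak p$. An order of index $p^2$ is determined by its projection $\cO'\subset\cO$, of index $p^k$ with $k\leq2$, and a ring homomorphism $\cO'\to\Z/p^{2-k}$. Considering the valuations of the elements of $\cO'$ shows that $\cO'=\Z_p+\mathfrak p^{k+1}$, and there is at most one homomorphism for each $k$.
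\end{proof}

The next lemma is a form of a familiar argument from class field theory \cite{Baily,dodqf}.

\begin{lemma}\label{over}
For every $k\geq1$ we have $\sum_{\ff(K)=k}|\Delta(R(K))|^{-1-\eps}\ll k^\eps$, the sum being over \'etale quartic $\Q$-algebras.
\end{lemma}

\begin{proof}
Fix an \'etale cubic algebra $R$, and let $M$ be the Klein four-group with the Galois action given by $R$. The algebras with resolvent $R$ are the algebras of the $M$-torsors, and each arises from between one and six classes in $H^1(\Q,M)$. Such an algebra is overramified at $p$ exactly when its class has nonzero restriction to the inertia group $I_p$. Moreover $\#H^1(I_p,M)\leq4$, because tame inertia is procyclic. So the classes with $\ff\mid k$ form a group, in which those with $\ff=1$ have index at most $\prod_{p\mid k}4$. This reduces us to $k=1$, where the sum converges by \eqref{disc} and Theorem \ref{ss}.
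\end{proof}

\begin{corollary}\label{small}
The number of orbits of $x\in V(\Z)$ that are maximal at $2$ and $3$, and satisfy $0<|\Delta(x)|\leq X$ and $|\Delta(R(K_x))|\leq Y$, is $O(X^{1/2+\eps}Y^{1/2})$.
\end{corollary}

\begin{proof}
By \eqref{disc}, this number is
\[
\ll\sum_K\sum_{(n,6)=1}c_K(n)\Bigl(\frac Y{|\Delta(R(K))|}\Bigr)^{1/2}\Bigl(\frac X{|\Delta(R(K))|\,\ff(K)^2n^2}\Bigr)^{1/2+\eps}.
\]
The sum over $n$ converges uniformly by Proposition \ref{nak}, and the sum over $K$ converges by Lemma \ref{over}.
\end{proof}

\section{Counting non-generic rings}

For $n$ prime to $S$, let $D_n(s)$ be the sum of $c_K(n)|\Delta(K)|^{-s}/\#\Aut(K)$ over the non-generic algebras $K$ satisfying $\Sigma$. By \eqref{factor},
\begin{equation}\label{split}
\xi_i^\gen(\phi^{(q)};s)=\xi_i(\phi^{(q)};s)-\sum_{q\mid n}n^{-2s}D_n(s).
\end{equation}
We need only an upper bound for the last term.

\begin{theorem}\label{ngen}
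Each $P(s)D_n(s)$ is holomorphic for $\sigma>3/4$. For fixed $\sigma_0>3/4$, the series $\sum_q\sum_{q\mid n}|P(s)n^{-2s}D_n(s)|$ converges locally uniformly in $\sigma_0\leq\sigma\leq2$, and is polynomially bounded there.
\end{theorem}

\begin{proof}
Let $\rho$ be the multiplicative function with $\rho(p)=p^{1/2}$, $\rho(p^2)=p^2$, and $\rho(p^e)=p^{2+\lfloor e/2\rfloor}$ for $e\geq3$. The series $\sum\rho(n)n^{-2\sigma}$ converges for $\sigma>3/4$. It is therefore enough to continue $D_n$ with the bound
\begin{equation}\label{Dn}
P(s)D_n(s)\ll n^\eps\rho(n)(1+|s|)^{O(1)}.
\end{equation}
A non-generic algebra is either $\Q$ times a cubic field, or has a reducible resolvent. There are $O(X^{1/2+\eps})$ cyclic cubic fields of discriminant at most $X$, and by Lemma \ref{over} the same bound holds for algebras with resolvent $\Q^3$. We may thus change the weights of these two kinds of algebra by constant factors without affecting \eqref{Dn}.

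\smallskip\noindent{\it Cubic fields.}
By \cite[Theorem 1.3]{BTT}, the number of cubic fields with $|\Delta|<X$, of given sign and satisfying finitely many local conditions, is $aX+bX^{5/6}+O(\mathcal EX^{2/3+\eps})$ with $a,b=O(1)$. Here $\mathcal E$ has a factor $p^{2/3}$ for each prescribed splitting type, and $p^{8/3}$ for each finer condition. The error is also $O(X)$, and hence is $O(\mathcal E^{3/4}X^{3/4+\eps})$.

The number $c_K(p)$ counts subalgebras of codimension one in $\cO_K/p$, so it depends only on the splitting type. Prescribe the splitting type at $p\,\|\,n$, and the completion at primes with $p^2\mid n$. This can be done in $O(n^\eps)$ ways, and makes $c_K(n)$ constant. These algebras are never overramified, so Proposition \ref{nak} gives $c_K(n)\mathcal E^{3/4}\ll n^\eps\rho(n)$. Partial summation now yields \eqref{Dn} for this part of $D_n$.

\smallskip\noindent{\it Reducible resolvents.}
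As in \cite{CDO}, write $K=F(\sqrt\alpha)$, with $F$ an \'etale quadratic algebra and $\alpha\in F^\times/F^{\times2}$. Give $(F,\alpha)$ weight $1/4$ if $F$ is a field, and $1/8$ if $F=\Q^2$. Then $K$ receives weight $1/\#\Aut(K)$, or three times this if $R(K)=\Q^3$. We have $|\Delta(K)|=\Delta(F)^2N(\mathfrak d_{K/F})$.

Let $F$ be a field, and let $S'$ be the set of its places above $S$ or dividing $n$. Prescribe the square classes $\alpha'=(\alpha_v)_{v\in S'}$, in one of $O(n^\eps)$ ways. This fixes $c_K(n)$ and the $S'$-part of $\mathfrak d_{K/F}$. The remaining part is the product $\mathfrak a$ of the primes outside $S'$ at which $\alpha$ has odd valuation. A squarefree ideal $\mathfrak a$ occurs exactly when $(\alpha',\mathfrak a)$ is trivial in the finite group
\[
C:=\A_F^\times\Big/F^\times\A_F^{\times2}\prod_{v\notin S'}\cO_v^\times .
\]
It then occurs $h$ times, where $h\leq\#{\rm Cl}(F)[2]\ll|\Delta(F)|^\eps$ does not depend on $\mathfrak a$. By orthogonality,
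\[
\sum_\alpha N(\mathfrak a)^{-s}=\frac h{\#C}\sum_{\chi\in\wh C}\chi(\alpha')\frac{L^{S'}(s,\chi)}{\zeta_F^{S'}(2s)}.
\]
The characters $\chi$ have order at most $2$, so their conductors have norm $O(\rad(n)^2)$. By the convexity bound, $s-1$ times the right side is $\ll(|\Delta(F)|\rad(n)^2)^{1/8+\eps}(1+|s|)^{O(1)}$ for $3/4\leq\sigma\leq2$. For $F=\Q^2$ we get a product of two such series over $\Q$, and the same bound holds with $(s-1)^2$. Since $\sum_F|\Delta(F)|^{1/8-3/2+\eps}$ converges and $c_K(n)\rad(n)^{1/4}\ll n^\eps\rho(n)$, we again obtain \eqref{Dn}.
\end{proof}

\section{Counting generic rings}

In this section $\phi=\phi^{(q)}$ is fixed, and no uniformity in $q$ is required. By \eqref{split} and Theorem \ref{ngen}, the function $\xi_i^\gen(\phi;s)$ is meromorphic for $\sigma>3/4$. Summing over \'etale quartic $\Q_p$-algebras, put
\[
\kappa_{j,p}(\phi_p):=\sum_K\frac{|\Delta(K)|_p\,M_j(K)}{\#\Aut(K)}\,z_p(\phi_p,K;5/6).
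\]

\begin{theorem}\label{res}
The function $\xi_i^\gen(\phi;s)$ has at most a simple pole at $5/6$, with residue
\[
\frac1{6\,\#\Aut(K_\infty)}\sum_{j=0}^1M_j(K_\infty)\,\zeta\Bigl(\frac{1+j}3\Bigr)\prod_p\bigl(1-p^{-(1+j)/3}\bigr)\kappa_{j,p}(\phi_p).
\]
\end{theorem}

\subsection{Choosing the test function}

At any place $v$, the function $\epsilon_v(y_1A+y_2B)^j|f_x(y)|_v^{-2/3}$ is homogeneous of degree $-2$ in $y$, so it defines a signed measure on $\mathbb P^1(\Q_v)$. By a change of variables, its total mass times $|\Delta(x)|_v^{1/6}$ depends only on the orbit of $x$. For $x\in V^{(i)}$ and $y=(\cos\theta,\sin\theta)$, we claim that
\begin{equation}\label{real}
\int_0^\pi\epsilon_\infty(y_1A+y_2B)^j|f_x(y)|^{-2/3}d\theta=M_j(K_\infty)|\Delta(x)|^{-1/6}.
\end{equation}
For $i=0$ and $i=2$, use the pencils $\diag(y_1,y_2,\mp(y_1+y_2))$. The form $y_1y_2(y_1+y_2)$ has discriminant $1$, and each of the three arcs between its roots contributes $\int_0^1(t-t^2)^{-2/3}dt=\beta$. Definite forms occur only for $i=2$, and then on one arc. For $i=1$ the pencil has a real base point, so $\epsilon_\infty=1$. The forms $y_1^3+y_1y_2^2=\cos\theta$ and $y_1^3-3y_1y_2^2=\cos3\theta$ give equal integrals, and their discriminants are $-4$ and $108$. The constant for $i=1$ is therefore $(4/108)^{1/6}\cdot3\beta=\sqrt3\beta$, as claimed.

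Let $W_1\subset V$ be spanned by the coordinate directions with indices $22,23,33$ in both forms. Define $W_2$ in the same way with the indices $13,23,33$.

\begin{lemma}\label{test}
There is an $\SO_2\times\SO_3$-invariant function $\cB\in C_c^\infty(V^{(i)})$ with $\int\cB\,|\Delta|^{-1/6}dx\neq0$, whose integral over every translate of $W_1(\R)$ or of $W_2(\R)$ is zero.
\end{lemma}

\begin{proof}
Let $\partial_A$ be the symmetric matrix with entries $\partial/\partial a_{kl}$. Cayley's identity states that $\det(\partial_A)(\det A)^s=s(s+\frac12)(s+1)(\det A)^{s-1}$. Regard $F_s:=\int_0^\pi|f_x(y)|^sd\theta$ as a function of the cubic form $f_x=ay_1^3+\cdots$. For large $\sigma$, differentiation under the integral gives
\[
\det(\partial_A)F_s=4(s+\tfrac12)(s+1)\,\partial F_s/\partial a .
\]
On $\Delta\neq0$ the roots of $f_x$ are simple, and can locally be held fixed by a change of variable. So $F_s$ and its derivatives are holomorphic for $\sigma>-1$, and the identity persists there. At $s=-2/3$, it shows by \eqref{real} that $\det(\partial_A)|\Delta|^{-1/6}=-\frac29\,\partial|\Delta|^{-1/6}/\partial a$, which is not identically zero on $V^{(i)}$. Hence there is $\cB_0\in C_c^\infty(V^{(i)})$ with $\int(\det(\partial_A)\cB_0)|\Delta|^{-1/6}dx\neq0$.

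Let $\cB$ be the average of $\det(\partial_A)\cB_0$ over $\SO_2\times\SO_3$. Each rotation of this function has the form $\det(\cos\theta\,\partial_A+\sin\theta\,\partial_B)\cB_1$ with $\cB_1\in C_c^\infty(V^{(i)})$. Every term of a $3\times3$ determinant contains an entry of the lower right $2\times2$ block, and an entry of the last row. So every term is a derivative along $W_1$, and also a derivative along $W_2$.
\end{proof}

\subsection{Setup}

Let $\FF=\FF_2\times\FF_3$ be a fundamental domain for $\SL_2(\Z)\times\SL_3(\Z)$ in $\SL_2(\R)\times\SL_3(\R)$, where $\FF_2$ is the usual domain and $\FF_3$ lies in a Siegel set. For $\lambda>0$, put
\[
\Phi_g(x):=\phi(x)\,\cB(\lambda^{-1}g^{-1}x),\qquad I(\lambda):=\int_\FF\ \sum_{x\in V(\Z)\text{ generic}}\Phi_g(x)\,dg.
\]
Note that $I(\lambda)=0$ for small $\lambda$. The element $(\lambda^{-3},\lambda^2)\in G(\R)$ acts as the scalar $\lambda$ and has $\det g_3=\lambda^6$, so the measure on $G(\R)$ is $6\,d^\times\lambda\,dg$. Unfolding gives, for $\sigma>1$,
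\begin{equation}\label{unfold}
\int_0^\infty I(\lambda)\lambda^{-12s}d^\times\lambda=\frac{\#\Aut(K_\infty)}6\,\xi_i^\gen(\phi;s)\int\cB(x)|\Delta(x)|^{s-1}dx.
\end{equation}

Write $g=nak$, where $n$ is lower triangular unipotent, $k\in\SO_2\times\SO_3$, and
\[
a=\bigl(\diag(t^{-1},t),\diag(m_1,m_2,m_3)\bigr),\qquad m_1m_2m_3=1,\qquad u:=\lambda/t.
\]
The {\it weights} of $a_{kl}$ and $b_{kl}$ are $um_km_l$ and $\lambda tm_km_l$. On $\FF$ we have $t\gg1$ and $m_1\ll m_2\ll m_3$, and if $\Phi_g(x)\neq0$ then each coefficient of $x$ is at most a constant times its weight. The measure on $\FF_3$ has density $\ll(m_1/m_3)^2$ with respect to $d^\times m_1\,d^\times m_2$. Since $\FF_2$ has volume $\pi^2/6$, its measure projects to $\pi t^{-2}d^\times t$ for $t>1$.

If $\det A\neq0$, then neither $(a_{11},a_{12},a_{22})$ nor $(a_{11},a_{12},a_{13})$ vanishes. If $x$ is generic, then $\det A\neq0$ and $(a_{11},b_{11})\neq0$. So only those $g\in\FF$ contribute for which
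\begin{equation}\label{range}
u^{-1/2}\ll m_2\ll u\qquad\text{and}\qquad\lambda tm_1^2\gg1,
\end{equation}
and the first condition already follows from $\det A\neq0$. In this range $u\gg1$, and $t$ and the $m_k^{\pm1}$ are at most $\lambda^{O(1)}$.

Let $\lambda$ be large, and put $U:=\lambda^\delta$ for a small fixed $\delta>0$. Exponents written $O(1)$ do not depend on $\delta$. We call a primitive row vector $r\in\Z^3$, taken up to sign, {\it short} if $\|rg_3\|\leq U^{1/2}$. We call $x$ {\it exceptional} if $|\Delta(R(K_x))|\leq c\lambda^8/U$, for a sufficiently large constant $c$. An orbit contributes $O(1)$ to the integral below, and contributes only if $|\Delta|\ll\lambda^{12}$. So Corollary \ref{small} gives
\begin{equation}\label{exc}
\int_\FF\ \sum_{x\text{ exceptional}}|\Phi_g(x)|\,dg\ll\lambda^{10+\eps}U^{-1/2}.
\end{equation}

\begin{lemma}\label{height}
Let $g\in\FF$ and $\Phi_g(x)\neq0$. Then $x$ is exceptional in each of the following cases.
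\begin{itemize}
\item[{\rm(a)}] The forms $A$ and $B$ have a common rational zero that is not short.
\item[{\rm(b)}] The form $f_x$ has a rational root, and either $u\geq U$ or $\det A\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Translating $x$ and $g_3$ by $\SL_3(\Z)$, we may take the zero to be $r=(1,0,0)$, so that $m_1=\|rg_3\|>U^{1/2}$. Write $A=X_1\ell_A+q_A$ and $B=X_1\ell_B+q_B$, with $\ell_A,\ell_B,q_A,q_B$ forms in $X_2,X_3$. The integral binary cubic $\ell_Aq_B-\ell_Bq_A$ cuts out the projections from $r$ of the other three points. So it defines the cubic factor of $K_x$, which is $R(K_x)$. Its discriminant has degree $8$ in $x$, is invariant under $\SL_2$ and $n$, and is multiplied by $m_1^4(m_2m_3)^6=m_1^{-2}$ under $a$. Hence $|\Delta(R(K_x))|\ll\lambda^8m_1^{-2}\leq\lambda^8/U$.

(b) In the same way, move a primitive root $y$ to $(1,0)$. The discriminant of the integral quadratic form $f_x/y_2$ then gives $|\Delta(R(K_x))|\ll\lambda^6\|yg_2\|^{-2}$. For $g_2\in\FF_2$ we have $\|yg_2\|\gg t^{-1}$, and $\lambda^6t^2=\lambda^8/u^2$. If $\det A\neq0$ then $y\neq\pm(1,0)$, and so $\|yg_2\|\geq t\gg1$.
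\end{proof}

Fix a smooth function $\eta:\R_{\geq0}\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Inserting $1-\eta(u/U)$ and $\eta(u/U)$ into the integral, we write $I(\lambda)=I_1+I_2$.

\subsection{The part away from the tip of the cusp}

\begin{proposition}\label{body}
We have $I_1\ll\lambda^{10+\eps}U^{-1/2}$.
\end{proposition}

\begin{proof}
Let $g\in\FF$ satisfy \eqref{range} and $u\geq U$. By Lemma \ref{height}, a non-exceptional $x$ with $\Phi_g(x)\neq0$ has irreducible $f_x$. It is then either generic, or has exactly one rational zero, which is short. As no $x$ has more than four zeros, we get
\[
\sum_{x\text{ generic}}\Phi_g(x)=\sum_{x\in V(\Z)}\Phi_g(x)-\sum_{r\text{ short}}\ \sum_{\substack{x\in V(\Z)\\A(r)=B(r)=0}}\Phi_g(x)+O\Bigl(\sum_{x\text{ exceptional}}|\Phi_g(x)|\Bigr).
\]
There is at least one short vector, and there are at most $\lambda^{O(1)}$. By \eqref{exc}, it suffices to fix a short $r$ and show that the first sum, and the inner sum attached to $r$, are $O(\lambda^{-N})$ for every $N$.

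Translate $g_3$ by $\SL_3(\Z)$ so that $r=(1,0,0)$, and so that the other two rows of $g_3$ project to a reduced basis of the lattice $\Z^3g_3/\Z rg_3$. In the new coordinates $m_1\leq U^{1/2}$ and $m_2\ll m_3$. The $m_k^{\pm1}$ are still at most $\lambda^{O(1)}$, because $m_1$ and $m_3^{-1}$ are lengths of nonzero vectors in $\Z^3g_3$ and its dual. We have $m_3^2\gg m_2m_3=m_1^{-1}\geq U^{-1/2}$. Also, one of $m_2^2$ and $m_1m_3=m_2^{-1}$ is at least $1$. Therefore, for $W=W_1$ or $W=W_2$, all six weights on $W$ are $\gg U^{1/2}$.

Let $d$ be a period of $\phi$. Both sums run over unions of cosets of $dW(\Z)$, of which at most $\lambda^{O(1)}$ contribute. The space $W$ is stable under $n$ and $a$. So on each coset we are summing $\cB$ over a translate of the lattice $d\lambda^{-1}a^{-1}n^{-1}W(\Z)$ in $W(\R)$. This lattice has a triangular basis whose diagonal entries are $d$ divided by the weights. Its covolume is thus at least $\lambda^{-O(1)}$, and its nonzero dual vectors have length $\gg U^{1/2}$. Now apply Poisson summation. The zero frequency vanishes by Lemma \ref{test}, and the other frequencies contribute $O(\lambda^{-N})$.
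\end{proof}

\subsection{The tip of the cusp}

Let $\phi^\flat(A)$ be the mean of $\phi(A,B)$ over integral $B$, let $\cB^\flat(A):=\int\cB(A,B)\,dB$, and define
\[
J(u):=\int_{\FF_3}\ \sum_{\det A\neq0}\phi^\flat(A)\,\cB^\flat(u^{-1}g_3^{-1}\cdot A)\,dg_3.
\]

\begin{proposition}\label{tip}
For small enough $\delta$, we have
\[
I_2=\pi\lambda^{10}\int_0^\infty\eta(u/U)\,u^{-4}J(u)\,d^\times u+O(\lambda^{10+\eps}U^{-1/2}).
\]
\end{proposition}

\begin{proof}
Since $(\lambda t)^6t^{-2}=\lambda^{10}u^{-4}$, the main term is what $I_2$ becomes when the sum over generic $x$ is replaced by
\begin{equation}\label{model}
(\lambda t)^6\sum_{\det A\neq0}\phi^\flat(A)\,\cB^\flat(u^{-1}g_3^{-1}\cdot A).
\end{equation}
In both integrals we may assume $u\leq2U$ and the first condition of \eqref{range}. So $u^{\pm1}$ and $m_2^{\pm1}$ are at most $U^{O(1)}$, and the weights allow at most $U^{O(1)}m_1^{-3}$ values of $A$. If the generic sum is nonzero, then all the weights of $B$ are $\gg1$, and there are $O((\lambda t)^6)$ values of $B$. Both sums are therefore $\ll(\lambda t)^6U^{O(1)}m_1^{-3}$, while the density on $\FF_3$ is $\ll U^{O(1)}m_1^4$. For a large absolute constant $C$, the range $m_1<U^{-C}$ thus contributes $O(\lambda^{10}U^{-1})$ to both integrals.

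In the remaining range all the $m_k^{\pm1}$ are at most $U^{O(1)}$, and the weights of $B$ are within a factor $U^{O(1)}$ of $\lambda^2$. By Poisson summation in $B$, the sum of $\Phi_g(x)$ over all $x$ with $\det A\neq0$ equals \eqref{model} up to $O(\lambda^{-N})$. It remains to remove the non-generic $x$ with $\det A\neq0$. By Lemma \ref{height}, these are exceptional or have a short zero $r$. The former are covered by \eqref{exc}. For the latter there are at most $U^{O(1)}$ choices of $(A,r)$, and then at most $\lambda^{10}U^{O(1)}$ choices of $B$ with $B(r)=0$. The region $u\leq2U$ has volume $O(U^2\lambda^{-2})$, so they contribute at most $\lambda^8U^{O(1)}$.
\end{proof}

\subsection{Computing the residue}

Define the local integrals
\[
Z_{j,\infty}(z):=\int\cB(x)\epsilon_\infty(A)^j|4\det A|^{z-1}dx,\qquad
Z_{j,p}(z):=\frac{1-p^{-2}}{\gamma_p}\int\phi_p(x)\epsilon_p(A)^j|4\det A|_p^{z-1}dx.
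\]
They are holomorphic for $\Re(z)>0$, and bounded on closed vertical strips there. When $p$ is odd and $\phi_p=\one_p$, a sum over Jordan decompositions gives the known Euler factors for ternary forms \cite{IS}. With $\zeta_p(z)=(1-p^{-z})^{-1}$, they are
\begin{equation}\label{unram}
Z_{0,p}(z)=\zeta_p(2)\zeta_p(z)\zeta_p(2z+1),\qquad Z_{1,p}(z)=\zeta_p(2)\zeta_p(2z)\zeta_p(z+1).
\end{equation}
At $z=1/3$, average the integrands over $\SO_2$ or $\SL_2(\Z_p)$. The invariance noted at the start of \S4.1, together with \eqref{real} and \eqref{local}, gives
\begin{equation}\label{values}
Z_{j,\infty}(1/3)=\frac{M_j(K_\infty)}\pi\int\cB\,|\Delta|^{-1/6}dx,\qquad Z_{j,p}(1/3)=\kappa_{j,p}(\phi_p).
\end{equation}

\begin{lemma}\label{siegel}
For $\Re(z)>1$, we have
\[
Z(z):=\int_0^\infty J(u)u^{-3-3z}d^\times u=\frac13\sum_{j=0}^1Z_{j,\infty}(z)\prod_pZ_{j,p}(z).
\]
\end{lemma}

\begin{proof}
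Let $d_{j,p}$ and $d_{j,\infty}$ be the densities of the pushforwards of $\phi_p\epsilon_p(A)^jdx$ and $\cB\,\epsilon_\infty(A)^jdx$ under $x\mapsto4\det A$. We apply Siegel's mass formula in its adelic form \cite{Weil}. The quantity $J(u)/(\zeta(2)\zeta(3))$ is an integral over $\SL_3(\Q)\backslash\SL_3(\A)$ with the Tamagawa measure. For $m\neq0$, the forms over $\Q_v$ with $4\det A=m$ make up two $\SL_3(\Q_v)$-orbits, distinguished by $\epsilon_v$. By Hasse--Minkowski, the rational orbits correspond bijectively to the adelic orbits with $\prod_v\epsilon_v=1$. Each stabilizer $\SO(A)$ has Tamagawa number $2$. On unfolding, every adelic orbit thus receives the weight $1+\prod_v\epsilon_v$, and
\[
J(u)=\zeta(2)\zeta(3)\sum_{j=0}^1\ \sum_{m\in\Z\setminus\{0\}}u^3d_{j,\infty}(m/u^3)\prod_pd_{j,p}(m).
\]
By $G(\Z_p)$-invariance, $d_{j,p}(m)$ depends only on $|m|_p$. After integration in $u$, the terms $\pm m$ therefore give $\frac13Z_{j,\infty}(z)|m|^{-z}\prod_pd_{j,p}(m)$. Finally, $\zeta_p(2)\zeta_p(3)\sum_{e\geq0}d_{j,p}(p^e)p^{-ez}=Z_{j,p}(z)$.
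\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
By Lemma \ref{siegel} and \eqref{unram}, $Z(z)$ continues to $\Re(z)>0$ with polynomial growth, and with at most simple poles at $1$ and $1/2$. The integral in Proposition \ref{tip} equals
\[
\frac1{2\pi\sqrt{-1}}\int_{\Re(w)=3}\wt\eta(w)\,U^wZ\Bigl(\frac{1+w}3\Bigr)dw.
\]
The only pole of $\wt\eta$ is a simple one at $0$, with residue $1$. Moving the line to $\Re(w)=-1/2$ and adding Proposition \ref{body}, we obtain
\[
I(\lambda)=\pi\lambda^{10}\bigl(\alpha\lambda^{2\delta}+\alpha'\lambda^{\delta/2}+Z(1/3)\bigr)+O(\lambda^{10-\delta/3}),
\]
where $\alpha$ and $\alpha'$ do not depend on $\delta$. Neither does the left side, so comparing two values of $\delta$ shows that $\alpha=\alpha'=0$. Hence the left side of \eqref{unfold} has at most a simple pole at $5/6$, with residue $\pi Z(1/3)/12$. We insert \eqref{unram} and \eqref{values}, and cancel the factor $\int\cB\,|\Delta|^{-1/6}dx$, which is nonzero by Lemma \ref{test}.
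\end{proof}

\section{Sieving to maximal rings}

We now prove the estimate, uniform in $q$, that the sieve requires.

\begin{theorem}\label{sieve}
For $4/5\leq\sigma\leq2$, we have $P(s)\xi_i(\phi^{(q)};s)\ll q^{\max(3-5\sigma,-2)+\eps}(1+|s|)^{O(1)}$.
\end{theorem}

For $p>3$ and $x\in V(\Q_p)$ with $\Delta(x)\neq0$, put $\omega(x):=|\Delta(R(K_x))|_p^{-1}\in\{1,p,p^2\}$. This function is invariant under $\GL_2(\Q_p)\times\GL_3(\Q_p)$. We define
\[
\|\phi_p\|:=\int_{V(\Q_p)}|\phi_p(x)|\,\omega(x)\,dx.
\]

\begin{lemma}\label{norm}
Fix the components of $\phi$ at the primes of $S$. Suppose that $\phi_p$ is supported in $p^{-2}V(\Z_p)$ for $p\mid q$, and that $\phi_p=\one_p$ at all remaining primes. Then $\xi_l(|\phi|;1+\eps)\ll q^{O(\eps)}\prod_{p\mid q}\|\phi_p\|$ for $l=0,1,2$.
\end{lemma}

\begin{proof}
We use \eqref{factor}. By \eqref{local}, the factor at $p\mid q$ is $\ll p^{O(\eps)}\gcd(p,\ff(K))^2\|\phi_p\|$, and the factors at $S$ are bounded. The product of the other factors is bounded, by Proposition \ref{nak}. Lastly, \eqref{disc} and Lemma \ref{over} give
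\[
\sum_K\frac{\gcd(q,\ff(K))^2}{|\Delta(K)|^{1+\eps}}\ll\sum_{k\geq1}\frac{\gcd(q,k)^2}{k^2}\ll q^\eps.\qedhere
\]
\end{proof}

Let $h:=(\diag(1,p^{-1}),\diag(p,1,1))$. The double coset $G(\Z_p)hG(\Z_p)$ consists of those $g\in G(\Q_p)$ for which $g_2^{-1}$ and $g_3$ are integral, with determinants of valuation $1$. It is a disjoint union of $O(p^3)$ cosets $h_\nu G(\Z_p)$. Let $T_p$ be the sum of the characteristic functions of the lattices $V(\Z_p)\cap h_\nu V(\Z_p)$, and put $E_p:=T_p-\nm_p$. Both functions are $G(\Z_p)$-invariant and defined modulo $p^2$.

\begin{lemma}\label{four}
For $p>3$, we have
\[
\|T_p\|\ll p^{-2+\eps},\qquad\|\wh{T_p}\|\ll p^3,\qquad\|E_p\|\ll p^{-4+\eps},\qquad\|\wh{E_p}\|\ll p^{11+\eps}.
\]
\end{lemma}

\begin{proof}
Let $x=gx_K\in V(\Z_p)$ have index $p^e$. Each integral $h_\nu^{-1}x$ has index $p^{e-1}$. So $T_p(x)=0$ if $e=0$, and $T_p(x)\leq c_K(p^{e-1})$ otherwise.

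Suppose that $e=1$. The matrix $g_3$ is integral, since it describes a suborder of $\cO_K$. The forms $A$ and $B$ are independent modulo $p$, for otherwise we could divide a member of the pencil by $p$ and lower the discriminant by $p^6$. As $(g_2^{-1},1)x=(1,g_3)x_K$ is integral, so is $g_2^{-1}$. Hence $T_p(x)=1$. We conclude that $E_p(x)=0$ for $e\leq1$, and $|E_p(x)|\leq1+c_K(p^{e-1})$ for $e\geq2$.

By \eqref{local}, the integral of $\omega$ over the elements of $V_K$ of index $p^e$ is at most $c_K(p^e)p^{-2e}$, with an extra factor $p^{-2}$ if $K$ is overramified. There are $O(1)$ algebras $K$. Proposition \ref{nak} therefore gives $\|\one_p\|\ll1$, $\|\nm_p\|\ll p^{-2+\eps}$, and
\[
\|E_p^2\|\ll p^{-4+\eps}+\sum_{e\geq4}p^{\lfloor e/2\rfloor+2\lfloor(e-1)/2\rfloor-2e+\eps e}\ll p^{-4+O(\eps)},
\]
where the first term accounts for $e=2$ and $e=3$. Since $E_p$ takes integer values, the bounds for $\|E_p\|$ and $\|T_p\|$ follow. The function $\wh{E_p}$ is supported in $p^{-2}V(\Z_p)$, over which $\omega^2$ has integral at most $p^{24}\cdot p^2\|\one_p\|$. By Cauchy--Schwarz and Parseval,
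\[
\|\wh{E_p}\|\ll p^{13}\Bigl(\int E_p^2\,dx\Bigr)^{1/2}\ll p^{11+\eps}.
\]

It remains to bound $\|\wh{T_p}\|$. The lattices defining $T_p$ are $G(\Z_p)$-translates of
\[
L=\{x\in V(\Z_p):p^2\mid a_{11},\ \ p\mid a_{12},a_{13},b_{11}\}.
\]
So it suffices to show that the mean of $\omega$ on the dual of $L$ is $O(1)$. The element $(1,\diag(p,1,1))$ carries this dual onto the lattice of $x\in V(\Z_p)$ with $p\mid b_{11},b_{12},b_{13}$. On the latter, $\Delta$ is not identically zero modulo $p$, as diagonal pairs show. Thus $\omega>1$ with probability $O(p^{-1})$. Moreover,
\[
f_x(y)\equiv y_1(ay_1^2+by_1y_2+cy_2^2)\pmod p,\qquad c=a_{11}(4b_{22}b_{33}-b_{23}^2),
\]
where the polynomial $b$ is linear in $B$ and not divisible by $a_{11}$. Hence $b$ and $c$ are coprime over $\F_p$. If $\omega=p^2$, then $f_x$ reduces to a constant times a cube, which forces $b\equiv c\equiv0$. This has probability $O(p^{-2})$, as required.
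\end{proof}

\begin{proof}[Proof of Theorem \ref{sieve}]
Substitute $\nm_p=T_p-E_p$ at each $p\mid q$. This writes $\phi^{(q)}$ as a signed sum, over $q=q_1q_2$, of functions $\phi$ with components $T_p$ at $p\mid q_1$ and $E_p$ at $p\mid q_2$. By Lemmas \ref{norm} and \ref{four}, we have $\xi_i(\phi;s)\ll q^{O(\eps)}q_1^{-2}q_2^{-4}$ for $\sigma\geq1+\eps$. By the same lemmas and the functional equation, we have $\xi_i(\phi;s)\ll q^{O(\eps)}q_1^3q_2^{11}(1+|s|)^{O(1)}$ for $\sigma=-\eps$. Between these lines, the Phragm\'en--Lindel\"of principle gives
\[
P(s)\xi_i(\phi;s)\ll q^{O(\eps)}\,q_1^{3-5\sigma}q_2^{11-15\sigma}(1+|s|)^{O(1)}.
\]
Since $11-15\sigma\leq3-5\sigma$ for $\sigma\geq4/5$, the theorem follows.
\end{proof}

\section{Completing the proof}

We use two more known results. The first is Bhargava's theorem with local conditions: the number of $K\in F(\Sigma)$ with $|\Delta(K)|\leq X$ is $C_1(\Sigma)X+o(X)$ (\cite{dodqf}; see \cite[Theorem 2]{BSW}). The second is that there are $O(X^{0.78})$ quartic $A_4$-fields of discriminant at most $X$ \cite[Theorem 1.4]{BSTTTZ}.

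\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_\Sigma(s)$ be the sum of $|\Delta(K)|^{-s}$ over the generic fields satisfying $\Sigma$. These fields have no nontrivial automorphisms, so for $\sigma>1$ we have
\[
\xi_\Sigma(s)=\sum_q\mu(q)\,\xi_i^\gen(\phi^{(q)};s).
\]
By \eqref{split} and Theorems \ref{ngen} and \ref{sieve}, this series, multiplied by $P(s)$, converges locally uniformly for $\sigma>4/5$ and is polynomially bounded on closed vertical strips there. Hence $\xi_\Sigma$ continues to this half-plane, with poles at most at $1$ and $5/6$, and its polar parts may be computed term by term.

By Theorem \ref{res}, the pole at $5/6$ is at most simple. Proposition \ref{nak} gives $z_p(\nm_p,K;5/6)\ll p^{-5/3+\eps}$. Since $|M_j|\leq M_0$, it follows from \eqref{unram} and \eqref{values} that
\[
\kappa_{j,p}(\nm_p)\ll p^{-5/3+\eps}\kappa_{0,p}(\one_p)\ll p^{-5/3+\eps}.
\]
For each $j$, the sum over $q$ of the residues is therefore an absolutely convergent Euler product, in which $\kappa_{j,p}(\one_p-\nm_p)$ appears at every $p\notin S$. Now $z_p(\one_p-\nm_p,K;s)=1$, while at $p\in S$ the factor $z_p$ is the characteristic function of $\Sigma_p$. So the residue of $\xi_\Sigma$ at $5/6$ is $C_{5/6}(\Sigma)$.

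We apply Mellin inversion, move the line of integration to $\sigma=4/5+\eps$, and discard the $A_4$-fields. This gives
\[
N_\Sigma(\psi,X)=X\,Q(\log X)+C_{5/6}(\Sigma)\wt\psi(5/6)X^{5/6}+O(X^{4/5+\eps})
\]
for some polynomial $Q$. Bhargava's theorem and partial summation show that $Q$ is the constant $C_1(\Sigma)\wt\psi(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baily} A.~M. Baily, On the density of discriminants of quartic fields, {\it J. Reine Angew. Math.} 315 (1980).

\bibitem{BHCL3} M. Bhargava, Higher composition laws III: the parametrization of quartic rings, {\it Ann. of Math.} 159 (2004).

\bibitem{dodqf} M. Bhargava, The density of discriminants of quartic rings and fields, {\it Ann. of Math.} 162 (2005).

\bibitem{BSTTTZ} M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman, and Y. Zhao, Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves, {\it J. Amer. Math. Soc.} 33 (2020).

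\bibitem{BSW} M. Bhargava, A. Shankar, and X. Wang, Geometry-of-numbers methods over global fields I: prehomogeneous vector spaces, arXiv:1512.03035.

\bibitem{BTT} M. Bhargava, T. Taniguchi, and F. Thorne, Improved error estimates for the Davenport--Heilbronn theorems, {\it Math. Ann.} 389 (2024).

\bibitem{CDO} H. Cohen, F. Diaz y Diaz, and M. Olivier, Enumerating quartic dihedral extensions of $\Q$, {\it Compositio Math.} 133 (2002).

\bibitem{DW} B. Datskovsky and D.~J. Wright, The adelic zeta function associated to the space of binary cubic forms II: local theory, {\it J. Reine Angew. Math.} 367 (1986).

\bibitem{Hough} R. Hough, The local zeta function in enumerating quartic fields, {\it J. Number Theory} 210 (2020).

\bibitem{IS} T. Ibukiyama and H. Saito, On zeta functions associated to symmetric matrices I, {\it Amer. J. Math.} 117 (1995).

\bibitem{Kimura} T. Kimura, {\it Introduction to prehomogeneous vector spaces}, Amer. Math. Soc., 2003.

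\bibitem{Nak} J. Nakagawa, Orders of a quartic field, {\it Mem. Amer. Math. Soc.} 122 (1996), no.~583.

\bibitem{SS} M. Sato and T. Shintani, On zeta functions associated with prehomogeneous vector spaces, {\it Ann. of Math.} 100 (1974).

\bibitem{ST1} A. Shankar and J. Tsimerman, Secondary terms in the counting functions of quartic fields I, arXiv:2503.02381.

\bibitem{ST2} A. Shankar and J. Tsimerman, Secondary terms in the counting functions of quartic fields II, arXiv:2508.08527.

\bibitem{Weil} A. Weil, {\it Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem{Wood} M.~M. Wood, Parametrizing quartic algebras over an arbitrary base, {\it Algebra Number Theory} 5 (2011).

\bibitem{WY} D.~J. Wright and A. Yukie, Prehomogeneous vector spaces and field extensions, {\it Invent. Math.} 110 (1992).

\bibitem{Yukie} A. Yukie, {\it Shintani zeta functions}, Cambridge University Press, 1993.

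\end{thebibliography}

\end{document}
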